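\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[The type of the colored Motzkin chain]{Motzkin chains, Cuntz algebras and embezzlement:\\
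the type of a supercritically entangled half-chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colored Motzkin chain is a nearest-neighbor spin chain whose entanglement entropy grows as the square root of its length. Van Luijk, Stottmeister and Wilming asked whether its half-chain von Neumann algebra is of type $\III_1$, as for critical free fermions, and whether Haag duality holds. We prove that with $s\geq 2$ colors the ground state converges to a pure state satisfying Haag duality, and that the half-chain algebra is the hyperfinite factor of type $\III_{1/s}$. The colored Fredkin chain has type $\III_{1/s^2}$, and an area weight below or above its critical value turns both types into $\mathrm I_\infty$ or $\II_\infty$. As a consequence, an entangled state can be embezzled from the Motzkin ground state if and only if all its Schmidt weights are powers of $1/s$.
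\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground state of an infinite quantum chain may carry an infinite amount of entanglement across a single cut. The different ways in which this can happen are distinguished by the type of the von Neumann algebra generated by the observables of a half-chain \cite{Mat01,KMSW}. The type has an operational meaning. For instance, type $\III_1$ is exactly the case where every entangled state can be \emph{embezzled} \cite{vDH} from every state of the sector, that is, extracted by local unitaries with an arbitrarily small disturbance \cite{vLSWW}. Gapped chains have type I \cite{Has,Mat13} and critical free fermions have type $\III_1$ \cite{Mat01,KMSW,vLSW1}. These two types were conjectured to be the only ones compatible with purity and translation invariance, see \cite{KMSW,vLSW2}, until Liu and Yi \cite{LY} recently constructed free fermion states of types $\II_\infty$ and $\III_\lambda$. Their Hamiltonians have infinite range, and they show that the dichotomy survives for free fermions with exponentially decaying hopping.

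The colored Motzkin chain of Movassagh and Shor \cite{MS}, which extends the colorless chain of \cite{BCMNS}, belongs to none of these classes. It is a gapless, interacting, nearest-neighbor model whose entropy grows as the square root of the length, much faster than at a conformal critical point. It has a half-integer spin analogue, the Fredkin chain \cite{SK}, and both have area-weighted deformations in which the entropy passes from bounded to extensive \cite{ZAK,SUZKKK}. Entropies and spin correlations in the bulk have been computed by Menon, Gu and Movassagh \cite{MGM}, and the weakly entangled Motzkin phase is known to be gapped \cite{WL}. The half-chain algebra has remained undetermined. Van Luijk, Stottmeister and Wilming asked in \cite[Section 3]{vLSW1} whether it is of type $\III_1$ and whether Haag duality holds, and they raised the question of the type again for the whole family of models in \cite{vLSW2}.

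In this work we answer both questions. For $s\geq 2$ colors the thermodynamic limit is pure and satisfies Haag duality, but its type is not $\III_1$. With $t$ the area weight, so that $t=1$ is the original model, the types are
\[
\begin{array}{l|ccc}
 & t<1 & t=1 & t>1\\ \hline
\text{Motzkin} & \mathrm I_\infty & \III_{1/s} & \II_\infty\\
\text{Fredkin} & \mathrm I_\infty & \III_{1/s^2} & \II_\infty
\end{array}
\]
At $t=1$ the proof rests on two facts. The limit is a matrix product state whose matrices are generators of the Cuntz algebra, and the powers of its transfer map are governed by a Hankel kernel.

\subsection*{Outline}
In Section~\ref{sec:mps}, we consider matrix product states whose matrices lie in an arbitrary factor. We show that a Liouville property of the transfer map gives purity, Haag duality and the type at once.

In Section~\ref{sec:hankel}, we establish the Hankel structure of the transfer maps of interest and derive two estimates from it.

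In Section~\ref{sec:motzkin}, we apply this framework to the Motzkin and Fredkin chains with arbitrary color weights. We compute their thermodynamic limit and prove our main statement, Result~\ref{res:main}. We also bound all truncated two-point correlations by the power $-3/2$ of the distance.

In Section~\ref{sec:embezzle}, we determine the states that can be embezzled, and we exhibit two Motzkin chains with identical entropies and different types.

In Section~\ref{sec:area}, we treat the area-weighted chains. Appendix~\ref{app:walk} contains the random walk estimates.

\section{Matrix product states over a factor and half-chain algebras}\label{sec:mps}

Let $X$ be a finite alphabet, $\fh=\C^X$, and let $\fA=\bigotimes_{\Z}B(\fh)$ be the quasi-local algebra of the chain. We write $\fA_L$ and $\fA_R$ for the algebras of the sites $i\leq 0$ and $i\geq 1$. A state $\omega$ with GNS representation $(\cH,\pi,\Omega)$ has the half-chain algebras
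\[
M_L=\pi(\fA_L)'',\qquad M_R=\pi(\fA_R)''.
\]
They are factors when $\omega$ is pure, and \emph{Haag duality} is the equality $M_R'=M_L$. We use basic modular theory and two standard facts \cite{Tak}. A factor is of type I, II or III according to the type of any of its nonzero corners. In a type III factor on a separable Hilbert space, all nonzero projections are equivalent. Throughout, $\N=\{0,1,\dots\}$.

\begin{definition}[Reversible tensor and Liouville property]
Let $N$ be a factor on a separable Hilbert space $\cK$, with a cyclic and separating unit vector $\Omega$. Denote by $\varphi$, $J$ and $\Delta$ the associated state, modular conjugation and modular operator. Let $x\mapsto\bar x$ be an involution of $X$. A \emph{reversible tensor} is a family $V_x\in N$, $x\in X$, such that
\begin{equation}\label{eq:tensor}
\sum_x V_xV_x^*=1,\qquad JV_x^*\Omega=V_{\bar x}^*\Omega .
\end{equation}
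Its \emph{transfer map} is $\E(Y)=\sum_xV_xYV_x^*$, acting on the whole of $B(\cK)$. The tensor has the \emph{Liouville property} if every bounded sequence $(Y_n)_{n\in\N}$ in $B(\cK)$ with $Y_n=\E(Y_{n+1})$ takes its values in $N'$.
\end{definition}

For a word $w=x_1\cdots x_k$ we put $V_w=V_{x_1}\cdots V_{x_k}$. As for finitely correlated states \cite{FNW}, the tensor prescribes the expectation of the matrix units of any interval by
\begin{equation}\label{eq:mps}
\omega(\ket w\bra{w'})=\varphi(V_wV_{w'}^*).
\end{equation}
The dilation used below, and the relation between commutants and fixed points of $\E$, go back to Bratteli, Jorgensen, Kishimoto and Werner \cite{BJKW}. A two-sided version is used in \cite{Moh}. We give a complete proof of the statement that we need.

\begin{result}[Purity, duality and type]\label{res:criterion}
For a reversible tensor with the Liouville property, Eq.~\eqref{eq:mps} defines a pure state which satisfies Haag duality. Its GNS space contains $\cK$, with GNS vector $\Omega$. There are projections $e\in M_R$, $e'\in M_L$ and isomorphisms
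\[
\iota:N\to eM_Re,\qquad \iota':N'\to e'M_Le'
\]
such that $\iota(y)\zeta=y\zeta$ and $\iota'(y')\zeta=y'\zeta$ for all $\zeta\in\cK$.
\end{result}

\begin{proof}
\emph{Construction.} The operators $W_x=JV_{\bar x}J$ belong to $N'$ and satisfy $\sum_xW_xW_x^*=1$ and $W_x^*\Omega=V_x^*\Omega$. Let $\cH_{m,n}=\fh^{\otimes m}\otimes\fh^{\otimes n}\otimes\cK$, where the first two factors carry the sites $(-m,0]$ and $(0,n]$. We embed it in $\cH_{m,n+1}$ and in $\cH_{m+1,n}$ by
\[
\ket v\ket w\zeta\mapsto\sum_x\ket v\ket{wx}V_x^*\zeta,
\qquad
\ket v\ket w\zeta\mapsto\sum_x\ket{xv}\ket wW_x^*\zeta .
\]
These isometries commute with each other and intertwine the observables of $(-m,n]$. The inductive limit $\cH$ therefore carries a representation $\pi$ of $\fA$, in which we define $M_L$ and $M_R$. Let $P_{m,n}$ be the projection onto $\cH_{m,n}$. Since $W_x^*V_w^*\Omega=V_{xw}^*\Omega$, the vector $\Omega\in\cK=\cH_{0,0}$ is identified with $\sum_{|w|=m+n}\ket w V_w^*\Omega$ in $\cH_{m,n}$. Its vector state is thus given by \eqref{eq:mps}.

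\emph{Commutants.} Let $Z\in M_R'$. Its compression to $\cH_{m,n}$ commutes with the observables of $(0,n]$, so that
\[
P_{m,n}ZP_{m,n}=\sum_{v,v'}\ket v\bra{v'}\otimes1\otimes Y_n^{vv'},\qquad \|Y_n^{vv'}\|\leq\|Z\|.
\]
Compressing from $\cH_{m,n+1}$ to $\cH_{m,n}$ gives $Y^{vv'}_n=\E(Y^{vv'}_{n+1})$, hence $Y_n^{vv'}\in N'$. The same argument applies to $Z'\in M_L'$ with the map $Y\mapsto\sum_xW_xYW_x^*=J\E(JYJ)J$. We obtain
\begin{equation}\label{eq:compress}
P_{m,n}ZP_{m,n}\in B(\fh^{\otimes m})\otimes1\otimes N',\qquad
P_{m,n}Z'P_{m,n}\in 1\otimes B(\fh^{\otimes n})\otimes N .
\end{equation}
These compressions commute and converge strongly to $Z$ and $Z'$. Hence $M_R'\subset M_L''=M_L$, and the opposite inclusion is locality. If $Z\in M_R'\cap M_L'$, all its compressions are scalars by \eqref{eq:compress}, because $N$ is a factor. Thus $\pi$ is irreducible, it is the GNS representation, and $\omega$ is pure.

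\emph{Corners.} The range of $e=\sup_mP_{m,0}$ is invariant under $\pi(\fA_L)$, so $e\in M_L'=M_R$. For $y\in N$, the operators $1\otimes y$ on the spaces $\cH_{m,0}$ are compatible with the embeddings. They define an operator $\iota(y)$ on $e\cH$, which we extend by zero. It commutes with $\pi(\fA_L)$, so $\iota$ is an injective $*$-homomorphism into $eM_Re$. Conversely, let $Z'\in M_R$. By \eqref{eq:compress}, $P_{m,0}Z'P_{m,0}=1\otimes y_m$ with $y_m\in N$, and $y_m=\sum_xW_xy_{m+1}W_x^*=y_{m+1}$. Hence $eZ'e=\iota(y_0)$. The construction of $\iota'$ is symmetric, with $e'=\sup_nP_{0,n}$.
\end{proof}

\section{Hankel structure of the transfer map}\label{sec:hankel}

Fix $r\in(0,\frac12]$. Let $g_n$ be the law at time $n$ of the random walk on $\Z$ which starts at $0$ and makes the steps $+1,0,-1$ with probabilities $r,1-2r,r$. Its period is
\[
\ell=1\quad\text{if } r<\tfrac12,\qquad \ell=2\quad\text{if } r=\tfrac12 .
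\]

\begin{definition}[Reflected kernel]
For $n\in\N$ and $j\in\Z$, we set $A_n(j)=g_n(j)-g_n(j+2)$.
\end{definition}

By the reflection principle, $A_n(j)$ is for $j\geq0$ the probability that the walk stays nonnegative up to time $n$ and ends at $j$. It satisfies
\begin{equation}\label{eq:rec}
A_{n+1}(j)=(1-2r)A_n(j)+rA_n(j-1)+rA_n(j+1),\qquad A_n(-1)=0 .
\end{equation}
We show in Lemma~\ref{lem:walk} that, for $j\geq0$ and $n\geq1$,
\begin{equation}\label{eq:walk}
A_n(j)\leq \frac{C(j+1)}{n^{3/2}},\qquad
\delta_n:=\sum_{i\in\Z}(1+|i|)\,|A_n(i+\ell)-A_n(i)|\underset{n\to\infty}{\longrightarrow}0 .
\end{equation}

Our first statement is an operator form of a known combinatorial fact: the number of paths with prescribed numbers of unmatched up and down steps depends only on the sum of these two numbers \cite{BCMNS}.

\begin{result}[Hankel expansion]\label{res:expansion}
Let $\theta$ and $\eta$ be linear contractions of a Banach space with $\eta\theta=1$, and let $\E=(1-2r)+r\theta+r\eta$. Then
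\begin{equation}\label{eq:expansion}
\E^n=\sum_{j,k\geq0}A_n(j+k)\,\theta^j\eta^k,
\qquad\text{and}\qquad
\lim_{n\to\infty}\|(\theta^\ell-1)\E^n\|=0 .
\end{equation}
\end{result}

\begin{proof}
The sum is finite and the identity holds for $n=0$. Assuming it for $n$, we have
\[
\theta\E^n=\sum_{j\geq1,\,k\geq0}A_n(j+k-1)\theta^j\eta^k,\qquad
\eta\E^n=\sum_{j,k\geq0}A_n(j+k+1)\theta^j\eta^k+\sum_{k\geq0}A_n(k-1)\eta^k .
\]
The last sum is the row $j=0$ missing from the first one, and \eqref{eq:rec} completes the induction. Next,
\[
(\theta^\ell-1)\E^n=\sum_{j,k\geq0}\big[A_n(j+k)-A_n(j+k+\ell)\big]\theta^{j+\ell}\eta^k-\sum_{0\leq j<\ell}\,\sum_{k\geq0}A_n(j+k)\theta^j\eta^k .
\]
The first term has norm at most $\delta_n$. The second has norm at most $\ell\sum_{i\geq0}A_n(i)=\ell\,(g_n(0)+g_n(1))$. Both bounds tend to zero.
\end{proof}

Finite chains lead to the composition of two Hankel kernels,
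\[
K_{m,n}(j,k)=\sum_{h\geq0}A_m(j+h)A_n(k+h),\qquad j,k\in\N .
\]
Shifting both arguments of such a composition changes it by a kernel of rank one. This rule is familiar in the continuum from the theory of Fredholm determinants, see \cite{TW} and \cite[Section 2]{Kra}. Here it yields the following estimate.

\begin{result}[Flatness of the composition]\label{res:flat}
Fix $j,k,j',k'\in\N$ with $j+k\equiv j'+k' \pmod\ell$. As $\min(m,n)\to\infty$,
\[
K_{m,n}(j,k)-K_{m,n}(j',k')=o\big((m+n)^{-3/2}\big).
\]
\end{result}

\begin{proof}
Since $K_{m,n}(j,k)=K_{n,m}(k,j)$, we may assume $m\leq n$. By \eqref{eq:walk},
\begin{align*}
K_{m,n}(j,k)-K_{m,n}(j+1,k+1)&=A_m(j)A_n(k)=O(m^{-3/2}n^{-3/2}),\\
|K_{m,n}(j+\ell,k)-K_{m,n}(j,k)|&\leq C(k+1)\,\delta_m\,n^{-3/2}.
\end{align*}
Shifts of the first kind make the second arguments agree. The first arguments then differ by a multiple of $\ell$, which is removed by shifts of the second kind.
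\end{proof}

\section{Application to the colored Motzkin and Fredkin chains}\label{sec:motzkin}

\subsection{The models}
Let $s\geq2$ and let $p=(p_1,\dots,p_s)$ be a probability vector with positive entries. The alphabet $\Sigma$ consists of up steps $u_a$ and down steps $d_a$ of colors $a=1,\dots,s$ and, if $r<\frac12$, of a flat step $0$. The increments, weights and involution are
\[
\begin{array}{c|ccc}
x & u_a & 0 & d_a\\ \hline
\epsilon(x) & +1 & 0 & -1\\
\wt(x) & rp_a & 1-2r & r\\
\bar x & d_a & 0 & u_a
\end{array}
\]
On words, $\epsilon$ is extended additively, $\wt$ multiplicatively, and $\overline{x_1\cdots x_k}=\bar x_k\cdots\bar x_1$.

A \emph{stack} is a finite word $\sigma$ in the colors. Its length $|\sigma|$ is its height, and $p_\sigma$ is the product of the $p_a$ over its letters. Steps act on stacks by
\[
\sigma\cdot u_a=a\sigma,\qquad\sigma\cdot0=\sigma,\qquad(a\sigma)\cdot d_a=\sigma,
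\]
and the action is undefined in all other cases. A word $w$ is \emph{balanced} if $\emptyset\cdot w=\emptyset$. Its area is the sum of the successive heights.

\begin{definition}[Finite-volume ground states]
For $t>0$ and an interval $I\subset\Z$ whose length is a multiple of $\ell$, we define the unit vector
\begin{equation}\label{eq:Psi}
\Psi_I=\mathcal Z_I^{-1/2}\sum_{w\in\Sigma^I\text{ balanced}}\wt(w)^{1/2}\,t^{\mathrm{area}(w)}\ket w .
\end{equation}
\end{definition}

Take $t=1$ and $p_a=1/s$. The superposition is then uniform for $r=\sqrt s/(1+2\sqrt s)$, which is the Motzkin chain \cite{MS}, and for $r=\frac12$, which is the Fredkin chain \cite{SK}. Each of these vectors is the unique ground state of a sum of local projections, translation invariant apart from boundary terms, acting on at most two and three consecutive sites respectively.

The same holds for all parameters. Indeed $\mathrm{area}(w)=-\sum_ii\,\epsilon(x_i)$, so \eqref{eq:Psi} is the image of a uniform superposition under a product of invertible diagonal one-site operators, and it suffices to transport the kernel of each local term. The bulk stays translation invariant because the local terms conserve the sum of the increments. Until Section~\ref{sec:area} we take $t=1$.

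\subsection{The thermodynamic limit}
The Cuntz algebra $\mathcal O_s$ \cite{Cun} is generated by $S_1,\dots,S_s$ with $S_a^*S_b=\delta_{ab}$ and $\sum_aS_aS_a^*=1$. The monomials $S_\mu S_\nu^*$, where $\mu$ and $\nu$ are stacks, span a dense $*$-subalgebra whose elements we call polynomials. We need the following classical theorem.

\begin{theorem}[Olesen, Pedersen \cite{OP}; Evans \cite{Eva}; Izumi \cite{Izu}]\label{thm:cuntz}
The formula $\varphi(S_\mu S_\nu^*)=\delta_{\mu\nu}p_\mu$ defines a state on $\mathcal O_s$. In its GNS representation, the vector $\Omega$ is separating for $N_1=\mathcal O_s''$ and the modular group is $\alpha_\tau(S_a)=p_a^{i\tau}S_a$. The algebra $N_1$ is the hyperfinite factor of type $\III_\lambda$, $0<\lambda<1$, if the $p_a$ generate the multiplicative group $\lambda^\Z$, and of type $\III_1$ if they generate a dense subgroup of $(0,\infty)$.
\end{theorem}

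\begin{result}[Cuntz representation of the ground state]\label{res:limit}
Let
\begin{equation}\label{eq:V}
V_{u_a}=\sqrt{rp_a}\,S_a^*,\qquad V_0=\sqrt{1-2r},\qquad V_{d_a}=\sqrt r\,S_a .
\end{equation}
As both ends of $I$ go to infinity, at arbitrary rates, the states $\Psi_I$ converge on local observables to the translation invariant state $\omega(\ket w\bra{w'})=\varphi(V_wV_{w'}^*)$.
\end{result}

\begin{proof}
Consider a window of $k$ sites, with $m$ sites of $I$ on its left and $n$ on its right. On the Hilbert space with orthonormal basis the stacks, let $T_a\ket\sigma=\ket{a\sigma}$, and define $\hat V_x$ by \eqref{eq:V} with $T$ in place of $S$. Then $\hat V_w^*\ket\sigma=\wt(w)^{1/2}\ket{\sigma\cdot w}$, which is read as zero when $\sigma\cdot w$ is undefined.

Summing over the color of a matched pair of steps gives a factor $\sum_ap_a=1$. Therefore the words of length $m$ leading from $\emptyset$ to $\sigma$ have total weight $p_\sigma A_m(|\sigma|)$, those of length $n$ leading from $\sigma'$ to $\emptyset$ have total weight $A_n(|\sigma'|)$, and $\mathcal Z_I=A_{m+k+n}(0)$. The words outside the window determine the stacks at its two ends, so that
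\begin{equation}\label{eq:finite}
\langle\Psi_I,\ket w\bra{w'}\Psi_I\rangle=\frac1{\mathcal Z_I}\sum_\sigma p_\sigma\,A_m(|\sigma|)\,A_n(|\sigma|+\epsilon(w))\,\bra\sigma\hat V_w\hat V_{w'}^*\ket\sigma .
\end{equation}

The relation $T_a^*T_b=\delta_{ab}$ is shared by the $T_a$ and the $S_a$. Using it alone, we write
\[
\hat V_w\hat V_{w'}^*=c\,T_\mu T_\nu^*,\qquad V_wV_{w'}^*=c\,S_\mu S_\nu^*
\]
with the same $c\geq0$, $\mu$ and $\nu$. If $c=0$ or $\mu\neq\nu$, both \eqref{eq:finite} and $\varphi(V_wV_{w'}^*)$ vanish. Otherwise the sum runs over the stacks $\sigma$ which begin with $\mu$, the stack $\mu\cdot w$ is defined, and $cp_\mu=\varphi(V_wV_{w'}^*)$. This gives the exact formula
\[
\langle\Psi_I,\ket w\bra{w'}\Psi_I\rangle=\varphi(V_wV_{w'}^*)\,\frac{K_{m,n}(|\mu|,|\mu\cdot w|)}{A_{m+k+n}(0)} .
\]
We have $|\mu|+|\mu\cdot w|\equiv k\pmod\ell$, and the denominator is of exact order $(m+n)^{-3/2}$ by Lemma~\ref{lem:walk}. By Result~\ref{res:flat}, the ratio is $\kappa_{m,n}+o(1)$, with a number $\kappa_{m,n}$ that does not depend on $w,w'$. Finally $\sum_xV_xV_x^*=1$, so summing over $w=w'$ gives $\kappa_{m,n}\to1$.
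\end{proof}

\subsection{The half-chain algebra}
Let $\Gamma$ be the multiplicative group generated by the numbers $p_\mu$ with $|\mu|=\ell$. We define $\lambda\in(0,1)$ by $\Gamma=\lambda^\Z$ if $\Gamma$ is discrete, and we set $\lambda=1$ otherwise. We now come to our main result.

\begin{result}[Type of the Motzkin and Fredkin chains]\label{res:main}
For all $s\geq2$, $p$ and $r$, the state $\omega$ is pure and satisfies Haag duality. The algebras $M_L$ and $M_R$ are hyperfinite factors of type $\III_\lambda$. In particular:
\begin{itemize}
\item the $s$-colored Motzkin chain has type $\III_{1/s}$;
\item the $s$-colored Fredkin chain has type $\III_{1/s^2}$.
\end{itemize}
\end{result}

\begin{proof}
Let $N_\ell\subset N_1$ be the von Neumann algebra generated by the $S_\mu$ with $|\mu|=\ell$, and let $\cK_\ell=\overline{N_\ell\Omega}$. These isometries satisfy the relations of $\mathcal O_{s^\ell}$, and $\varphi$ restricts to the state of Theorem~\ref{thm:cuntz} with weights $p_\mu$. Hence $N_\ell$, acting on $\cK_\ell$, is the hyperfinite factor of type $\III_\lambda$, and its modular group is the restriction of $\alpha$.

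We group the sites into blocks of length $\ell$, which does not change $\fA_L$ and $\fA_R$, and we apply Result~\ref{res:criterion} to the tensor $(V_x)_{x\in\Sigma^\ell}$. Its entries lie in $N_\ell$; for $\ell=2$ one uses $S_aS_b^*=\sum_cS_{ac}S_{bc}^*$.

\emph{Reversibility.} From \eqref{eq:V} we read $\alpha_{-i/2}(V_x)=V_{\bar x}^*$ for letters, hence for all words. Therefore $JV_x^*\Omega=\Delta^{1/2}V_x\Omega=V_{\bar x}^*\Omega$, and \eqref{eq:tensor} holds.

\emph{Liouville property.} On $B(\cK_1)$ consider the unital completely positive maps
\[
\theta(Y)=\sum_aS_aYS_a^*,\qquad\eta(Y)=\sum_ap_aS_a^*YS_a .
\]
They satisfy $\eta\theta=1$, and the one-site transfer map is $\E=(1-2r)+r\theta+r\eta$. Let $(Y_n)$ be a bounded sequence in $B(\cK_\ell)$ as in the Liouville property for the blocked tensor, and extend each $Y_n$ by zero to $\cK_1$. Since $\cK_\ell$ reduces $N_\ell$, we have $Y_n=\E^{\ell k}(Y_{n+k})$ for all $k$. Result~\ref{res:expansion} gives
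\[
\|\theta^\ell(Y_n)-Y_n\|\leq\|(\theta^\ell-1)\E^{\ell k}\|\,\sup_j\|Y_j\|\underset{k\to\infty}{\longrightarrow}0 .
\]
Thus $Y_n=\sum_{|\mu|=\ell}S_\mu Y_nS_\mu^*$. Multiplying by $S_\nu$ on the right, or by $S_\nu^*$ on the left, shows that $Y_n$ commutes with $S_\nu$ and $S_\nu^*$ for $|\nu|=\ell$. Hence $Y_n\in N_\ell'$.

Result~\ref{res:criterion} now yields purity, Haag duality and $eM_Re\cong N_\ell$. The factor $M_R$ is then of type III, so $e$ is equivalent to $1$ and $M_R\cong N_\ell$. Likewise $M_L\cong N_\ell'=JN_\ell J$, which has the same type.
\end{proof}

Let us add a few comments.
\begin{enumerate}
\item The modular flow of the half-chain is explicit. The projection $e$ is the support of $\omega$ on $M_R$, and $e\,\pi(\ket w\bra{w'})\,e=\iota(V_wV_{w'}^*)$ for words on $(0,k]$. For $p_a=1/s$ we have $\alpha_\tau(V_x)=s^{i\tau\epsilon(x)}V_x$. On the support of the state, the modular flow is thus the on-site rotation generated by $\log s\sum_{i\geq1}\epsilon(x_i)$.
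\item Result~\ref{res:limit} also holds for $s=1$, with $S_1$ a Haar unitary. The limit is then a mixture of product states indexed by a phase, in agreement with the symmetry breaking found in \cite{MGM}. Purity is an effect of the colors.
\item Liu and van Luijk \cite{LvL} proved that a \emph{pure} translation invariant state satisfies Haag duality if and only if its entropy density vanishes. Once purity is known, their theorem and the block entropies of \cite{MGM} offer another route to duality for the Motzkin chain. A commutative relative of our purity statement is the double-tail ergodicity of the non-equilibrium measure on the Dyck shift, due to Meyerovitch \cite{Mey}.
\end{enumerate}

\subsection{Decay of correlations}
The exponent $3/2$ was found in \cite{MGM} for the spin components. The Hankel expansion extends the upper bound to all local observables.

\begin{result}[Clustering]
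Let $F$ and $G$ be local observables and let $G_n$ be the translate of $G$ by $n$ sites. Then $\omega(FG_n)-\omega(F)\omega(G)=O(n^{-3/2})$.
\end{result}

\begin{proof}
We may assume that $\omega(F)=\omega(G)=0$, that $F$ acts on an interval ending at $0$, and that $G$ acts on an interval starting at $1$. Put $\hat G=\sum G_{ww'}V_wV_{w'}^*$. The KMS relations
\[
\varphi(S_ay)=p_a\varphi(yS_a),\qquad\varphi(S_a^*y)=p_a^{-1}\varphi(yS_a^*)
\]
provide a polynomial $\hat F$ such that $\sum F_{vv'}\varphi(V_vyV_{v'}^*)=\varphi(y\hat F)$ for all $y\in N_1$. They also give $\varphi(\theta(y)z)=\varphi(y\,\eta(z))$. Hence $\varphi(\hat F)=\varphi(\hat G)=0$ and, by \eqref{eq:expansion},
\begin{equation}\label{eq:corr}
\omega(FG_n)=\varphi\big(\E^n(\hat G)\hat F\big)=\sum_{j,k\geq0}A_n(j+k)\,\varphi\big(\eta^k(\hat G)\,\eta^j(\hat F)\big).
\end{equation}
The rules $\eta(S_ayS_b^*)=\delta_{ab}p_ay$ and $\eta(S_aS_\mu)=p_aS_\mu S_a$, together with their adjoints, show that $\|\eta^k(y)-\varphi(y)\|\leq C_y(\max_ap_a)^k$ for every polynomial $y$. We conclude with the first bound in \eqref{eq:walk}.
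\end{proof}

\begin{remark}
Take $p_a=1/s$, $r<\frac12$, and let $F$ and $G$ be the spin $\sum_aa(\ket{u_a}\bra{u_a}-\ket{d_a}\bra{d_a})$ at the sites $0$ and $1$. Only $j=k=0$ contributes to \eqref{eq:corr}, which becomes
\[
-\frac{s^2-1}{12}\,r^2A_n(0)\sim-\frac{s^2-1}{24}\sqrt{\frac r\pi}\;n^{-3/2}.
\]
This agrees with \cite{MGM}, constant included, and shows that the exponent is optimal.
\end{remark}

\section{Application to the embezzlement of entanglement}\label{sec:embezzle}

Let $\chi=\sum_{i=1}^k\sqrt{q_i}\,\ket{ii}\in\C^k\otimes\C^k$ be a unit vector with Schmidt weights $q_i>0$. We say that $\chi$ \emph{can be embezzled} from a unit vector $\Psi\in\cH$ if
\begin{equation}\label{eq:embezzle}
\inf_{U,U'}\big\|UU'(\Psi\otimes\ket{11})-\Psi\otimes\chi\big\|=0,
\end{equation}
where $U$ and $U'$ run over the unitaries of $M_R\otimes\Mat_k\otimes1$ and $M_L\otimes1\otimes\Mat_k$. The chain is a \emph{universal embezzler} if this holds for all $\Psi$ and $\chi$.

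\begin{theorem}[van Luijk, Stottmeister, Werner, Wilming \cite{vLSWW}]
A pair of factors in Haag duality on a separable Hilbert space is a universal embezzler if and only if the factors are of type $\III_1$.
\end{theorem}

By Result~\ref{res:main}, the Motzkin and Fredkin chains are therefore not universal embezzlers. We can say exactly what their ground states achieve. The link between exact embezzlement and Cuntz isometries is developed in \cite{Har}, and the spectral obstruction below is an elementary instance of the invariant of Haagerup and St{\o}rmer \cite{HS}.

\begin{result}[States that can be embezzled]
Let $p_a=1/s$, so that $\lambda=s^{-\ell}$. The state $\chi$ can be embezzled from the ground state $\Omega$ if and only if every $q_i$ is an integer power of $\lambda$. In that case the infimum \eqref{eq:embezzle} is attained.
\end{result}

\begin{proof}
The state $\omega$ is faithful on $eM_Re$ and on $e'M_Le'$, and it vanishes on the projection onto $\ket{u_1d_2}$ at any position. Hence $e\neq1$ and $e'\neq1$.

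\emph{Sufficiency.} By the converse of Kraft's inequality for an alphabet of $s^\ell$ letters, there are stacks $\mu_1,\dots,\mu_k$ with lengths in $\ell\N$ and $p_{\mu_i}=q_i$, none of which is a prefix of another. Then $S_{\mu_i}^*S_{\mu_j}=\delta_{ij}$. The projection $\sum_iS_{\mu_i}S_{\mu_i}^*$ has expectation $1$ in the faithful state $\varphi$, so it equals $1$. Define, with the matrix units acting on the first and the second copy of $\C^k$ respectively,
\[
v=\sum_i\iota(S_{\mu_i}^*)\otimes\ket i\bra1,\qquad v'=\sum_j\iota'(JS_{\mu_j}^*J)\otimes\ket j\bra1 .
\]
We have $v^*v=e\otimes\ket1\bra1$ and $vv^*=e\otimes1$. The complements of these projections are nonzero in a type III factor, so $v$ extends to a unitary $U$. Similarly $v'$ extends to a unitary $U'$. Since $JS_{\mu_j}^*\Omega=\Delta^{1/2}S_{\mu_j}\Omega=\sqrt{q_j}\,S_{\mu_j}\Omega$,
\[
UU'(\Omega\otimes\ket{11})=\sum_{i,j}\sqrt{q_j}\,S_{\mu_i}^*S_{\mu_j}\Omega\otimes\ket{ij}=\Omega\otimes\chi .
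\]

\emph{Necessity.} As $1-e$ is equivalent to $e$, we may identify $M=M_R\otimes\Mat_k$ with $N_\ell\otimes\Mat_{2k}$. The vectors $\Omega\otimes\ket{11}$ and $\Omega\otimes\chi$ induce the states $\varphi\otimes\rho_0$ and $\varphi\otimes\rho$ on $M$, where $\rho_0$ is a projection of rank one and $\rho$ has nonzero eigenvalues $q_i$. If \eqref{eq:embezzle} holds, then $\varphi\otimes\rho$ is the norm limit of unitary conjugates $\psi_n$ of $\varphi\otimes\rho_0$.

Represent $M$ in standard form on $\cK_\ell\otimes\Mat_{2k}$, with the cyclic and separating vector $\xi=\Omega\otimes1$ and its conjugation $J_\xi$. A normal state $\psi$ has a representative $\xi_\psi$ in the natural cone, which depends norm continuously on $\psi$. Its relative modular operator $\Delta_\psi$ satisfies
\[
\Delta_\psi^{1/2}y\xi=J_\xi\,y^*\xi_\psi,\qquad y\in M,
\]
and $M\xi$ is a core for $\Delta_\psi^{1/2}$, see \cite{Ara,Tak}. Conjugating $\psi$ by a unitary of $M$ conjugates $\Delta_\psi$ by the same unitary. Moreover $\Delta_{\varphi\otimes\rho}=\Delta\otimes\rho$, with $\rho$ acting by left multiplication, and similarly for $\rho_0$.

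The vectors $S_\mu S_\nu^*\Omega$ with $|\mu|,|\nu|\in\ell\N$ are total in $\cK_\ell$, and they are eigenvectors of $\Delta$ with eigenvalues $p_\mu/p_\nu\in\lambda^\Z$. Hence every $\Delta_{\psi_n}$ has its spectrum in the closed set $\{0\}\cup\lambda^\Z$. The operators $\Delta_{\psi_n}^{1/2}$ converge to $\Delta_{\varphi\otimes\rho}^{1/2}$ on a common core, hence in the strong resolvent sense, and such a limit cannot acquire new spectrum \cite[Theorems VIII.24 and VIII.25]{RS}. Since $q_i$ is an eigenvalue of $\Delta\otimes\rho$, it belongs to $\lambda^\Z$.
\end{proof}

For example, a Bell pair can be embezzled from the Motzkin ground state with two colors. This is impossible with more colors, and it is impossible for every Fredkin chain.

It was also asked in \cite{vLSW1,vLSW2} whether the type can be read from the growth of the entropy. Liu and Yi \cite{LY} answered in the negative with interactions of infinite range. The Motzkin family gives nearest-neighbor examples for which the entropies coincide exactly.

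\begin{result}[Equal entropies, different types]
Let $r<\frac12$, $s=3$ and $p=(\frac12,\frac14,\frac14)$, which gives type $\III_{1/2}$. There are weights $p'$ giving type $\III_1$ such that the two ground states have the same von Neumann entropy across every cut of every finite chain.
\end{result}

\begin{proof}
Across a cut with $m$ sites on the left and $n$ on the right, the Schmidt weights are indexed by the stack at the cut. They equal $p_\sigma\,\mathbb P(|\sigma|)$, where $\mathbb P(h)=A_m(h)A_n(h)/A_{m+n}(0)$. With $H$ the Shannon entropy, the entanglement entropy is $H(\mathbb P)+H(p)\sum_hh\,\mathbb P(h)$, which depends on $p$ only through $H(p)$.

Since $p$ is not uniform, the level set of $H$ through $p$ contains a curve in the open simplex. A vector $p'$ with $\Gamma$ discrete has the form $(\lambda^{n_1},\lambda^{n_2},\lambda^{n_3})$, and the positive integers $n_a$ determine $\lambda$. There are only countably many such vectors, so all other points of the curve give type $\III_1$.
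\end{proof}

\section{Application to the area-weighted chains}\label{sec:area}

We finally turn to $t\neq1$, the models of \cite{ZAK,SUZKKK}, and cut the chain in its middle. The limit is no longer translation invariant when $t>1$.

\begin{result}[Types away from the critical weight]
Let $p_a=1/s$ and $I=(-n,n]$, with $n\to\infty$ through multiples of $\ell$. The states $\Psi_I$ converge to a pure state which satisfies Haag duality. Its half-chain algebras are hyperfinite factors of type $\mathrm I_\infty$ if $t<1$, and of type $\II_\infty$ if $t>1$.
\end{result}

\begin{proof}[Proof for $t<1$]
The matrix $Q(h,h')=t^{h+h'}g_1(h'-h)$ defines a compact self-adjoint operator on $\LL(\N)$. The restriction $R$ of $Q^\ell$ to $\LL(\ell\N)$ has nonnegative entries, is irreducible and has a positive diagonal. By the Perron--Frobenius theorem, $(R/\|R\|)^m$ converges in norm to the projection onto a unit vector $f$ with positive entries.

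Let $\mathcal S$ be the set of stacks with height in $\ell\N$. Suppose that a word $w$ of $k$ blocks of length $\ell$, applied to $\sigma\in\mathcal S$, visits the heights $h_0,\dots,h_{\ell k}$. We then set
\[
\wt_\sigma(w)=\wt(w)\prod_{i=1}^{\ell k}t^{h_{i-1}+h_i},\qquad
P(\sigma,w)=\frac{\wt_\sigma(w)\,f(|\sigma\cdot w|)}{\|R\|^k\,f(|\sigma|)},
\]
and both are zero when $\sigma\cdot w$ is undefined. Choosing the successive blocks with the probabilities $P$ defines an irreducible aperiodic Markov chain on $\mathcal S$. The probability $D(\sigma)=p_\sigma f(|\sigma|)^2$ satisfies
\begin{equation}\label{eq:balance}
D(\sigma)P(\sigma,x)=D(\sigma\cdot x)P(\sigma\cdot x,\bar x),
\end{equation}
because $p_\sigma\wt(x)=p_{\sigma\cdot x}\wt(\bar x)$. In particular the Markov chain is positive recurrent.

Let $N=B(\LL(\mathcal S))$ act by left multiplication on the space $\cK$ of Hilbert--Schmidt operators, with $\Omega=D^{1/2}$, so that $J$ is the adjoint. For a block $x$, put $V_x^*\ket\sigma=P(\sigma,x)^{1/2}\ket{\sigma\cdot x}$. The maps $\sigma\mapsto\sigma\cdot x$ are injective, which gives $\sum_xV_xV_x^*=1$. The second relation in \eqref{eq:tensor} is \eqref{eq:balance}.

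Consider a window of $k$ blocks, with $m$ blocks on its left and $m'$ on its right. As in \eqref{eq:finite}, the expectation of $\ket w\bra{w'}$ in $\Psi_I$ is
\[
\frac1{R^{m+k+m'}(0,0)}\sum_{\sigma:\ \sigma\cdot w=\sigma\cdot w'}p_\sigma\,R^m(0,|\sigma|)\sqrt{\wt_\sigma(w)\wt_\sigma(w')}\;R^{m'}(|\sigma\cdot w|,0).
\]
The sum is a bounded bilinear form in the vectors $R^m(\cdot,0)$ and $R^{m'}(\cdot,0)$. The expectation therefore converges to
\[
\sum_{\sigma:\ \sigma\cdot w=\sigma\cdot w'}D(\sigma)\sqrt{P(\sigma,w)P(\sigma,w')}=\varphi(V_wV_{w'}^*).
\]

It remains to check the Liouville property. Write operators on $\cK=\LL(\mathcal S)\otimes\overline{\LL(\mathcal S)}$ as matrices in the first factor, with operator entries. If $Y_k=\E(Y_{k+1})$ and $\|Y_k\|\leq1$ for all $k$, then
\[
Y_0^{\sigma\sigma'}=\sum_{w\text{ of $k$ blocks}}\sqrt{P(\sigma,w)P(\sigma',w)}\;Y_k^{\sigma\cdot w,\,\sigma'\cdot w}.
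\]
The law of the Markov chain converges to $D$ in total variation from every starting point, so $Y_0^{\sigma\sigma}$ does not depend on $\sigma$. Now let $\sigma\neq\sigma'$, say with $|\sigma|\geq|\sigma'|$. A word which empties $\sigma$ at some time cannot be applied to $\sigma'$. By the Cauchy--Schwarz inequality, $\|Y_0^{\sigma\sigma'}\|^2$ is at most the probability that the Markov chain started at $\sigma$ avoids $\emptyset$ for $k$ steps, which tends to zero. Hence $Y_0\in N'$, and the same argument applies to each $Y_k$.

By Result~\ref{res:criterion}, the limit is pure, Haag duality holds, and $M_L$, $M_R$ have corners of type I. Being infinite dimensional, they are of type $\mathrm I_\infty$.
\end{proof}

\begin{proof}[Proof for $t>1$]
Let $\beta=s^{-1/2}\sum_a\ket{u_a}\ket{d_a}$. Pair the sites $1-i$ and $i$ for $i\geq1$, and let $\cH_\beta=\bigotimes_{i\geq1}(\fh\otimes\fh,\beta)$ be the corresponding infinite tensor product. The algebra $\fA$ acts irreducibly on it.

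Let $\epsilon^0_i=1$ for $i\leq0$ and $\epsilon_i^0=-1$ for $i\geq1$. Denote by $\mathcal P_n$ the set of sequences of increments which agree with $\epsilon^0$ outside $(-n,n]$ and form a nonnegative path from $0$ to $0$ inside. These sets increase with $n$. For $\epsilon\in\bigcup_n\mathcal P_n$, let $\ket\epsilon\in\cH_\beta$ be the vector with $\ket0$ on the flat steps and $\beta$ on each matched pair. These vectors are orthonormal. Since $2\,\mathrm{area}=-\sum_{i\in I}(2i-1)\epsilon_i$, the vector $\Psi_I\otimes\beta\otimes\beta\otimes\cdots$ is a positive multiple of $\sum_{\epsilon\in\mathcal P_n}c(\epsilon)^{1/2}\ket\epsilon$, where
\[
c(\epsilon)=\prod_{i\in\Z}\frac{g_1(\epsilon_i)}r\,t^{-|2i-1|\,|\epsilon_i-\epsilon_i^0|}.
\]
The coefficients do not depend on $n$, and
\[
\sum_\epsilon c(\epsilon)\leq\prod_{i\in\Z}\Big(1+\frac{1-2r}r\,t^{-|2i-1|}+t^{-2|2i-1|}\Big)<\infty .
\]
The vectors thus converge in norm. The limit state is pure, with GNS space $\cH_\beta$.

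The compressions of $M_R'$ and $M_L'$ to the subspace $\fh^{\otimes2n}\otimes\beta\otimes\beta\otimes\cdots$ act on its left and right sites respectively, so they commute. Haag duality follows as in Result~\ref{res:criterion}. Let $e\in M_R$ be the projection onto the configurations with only down steps at the sites $i\geq1$. The corner $eM_Re$ is a factor generated by $\bigotimes_{i\geq1}\Mat_s$, on which $\beta\otimes\beta\otimes\cdots$ is a trace vector, so it is of type $\II_1$. Exchanging $d_a$ and $u_a$ at a single site $i$ produces, as $i$ varies, infinitely many mutually orthogonal projections equivalent to $e$. Hence $M_R$ is of type $\II_\infty$, and so is $M_L$ by symmetry.
\end{proof}

\section{Outlook and conclusion}

We have determined the half-chain algebras of the colored Motzkin and Fredkin chains along their whole phase diagram. Although the Motzkin chain has far more entropy than a critical free fermion chain, it is a weaker resource for embezzlement: its entanglement comes in units of $\log s$, and the type $\III_{1/s}$ records this unit. Generic color weights remove the quantization and restore type $\III_1$.

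Two questions remain open. First, Liu and Yi conjectured that only types I and $\III_1$ occur for exponentially decaying interactions with a unique \emph{infinite-volume} ground state \cite[Conjecture 1.5]{LY}. We do not settle this conjecture, since the Motzkin interaction has other infinite-volume ground states, such as the one with $u_1$ at every site. Result~\ref{res:main} does show that their hypothesis cannot be replaced by uniqueness on all finite chains with boundary terms, even for nearest-neighbor frustration-free interactions with a pure translation invariant limit. Second, Result~\ref{res:criterion} is not specific to stacks, and it would be interesting to test its Liouville property on other frustration-free chains whose ground states are superpositions over a formal language.

\appendix

\section{Estimates on the reflected kernel}\label{app:walk}

In this Appendix, the positive constants $c$ and $C$ depend only on $r$.

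\begin{lemma}\label{lem:walk}
Both statements in \eqref{eq:walk} hold. Moreover, as $n\to\infty$ through multiples of $\ell$,
\[
A_n(0)\sim\frac{\ell}{2r\sqrt{\pi r}}\;n^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\vartheta)=1-2r+2r\cos\vartheta$, so that $\Phi^n=\sum_jg_n(j)e^{ij\vartheta}$. Differentiating $\Phi^{n+1}$ and comparing coefficients gives the ballot formula
\[
A_n(j)=\frac{j+1}{r(n+1)}\,g_{n+1}(j+1).
\]
By the local central limit theorem, $\sup_jg_n(j)\leq Cn^{-1/2}$, and $g_{n+1}(1)\sim\ell\,(4\pi rn)^{-1/2}$ when $\ell$ divides $n$. This proves the upper bound and the asymptotics.

The numbers $A_n(j+\ell)-A_n(j)$ are the Fourier coefficients of
\[
F_n=b\,\Phi^n,\qquad b(\vartheta)=(e^{-i\ell\vartheta}-1)(1-e^{-2i\vartheta}).
\]
By the Cauchy--Schwarz inequality and Parseval's identity, $\delta_n\leq C(\|F_n\|_2+\|F_n''\|_2)$. Put $y=|\sin(\ell\vartheta/2)|$. We have $\Phi=1-4ry^2$ with $r<\frac12$ if $\ell=1$, and $|\Phi|=\sqrt{1-y^2}$ if $\ell=2$. In both cases $|\sin\vartheta|\leq2y$, and
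\[
|\Phi|\leq1-cy^2,\qquad|\Phi'|+|b'|\leq Cy,\qquad|b|\leq Cy^2 .
\]
It follows that, for $n\geq2$,
\[
|F_n|+|F_n''|\leq C(1+ny^2)^2e^{-c(n-2)y^2}.
\]
The right-hand side is bounded uniformly in $n$ and $\vartheta$, and it tends to zero whenever $y\neq0$. Dominated convergence gives $\delta_n\to0$.
\end{proof}

\end{document}
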